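\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\subjclass[2020]{Primary 11P21, 22E40. Secondary 11F72, 11L07}
\keywords{Lattice points, convex bodies, norm balls, hyperbolic
lattices, exponential sums.}


\title[Hyperbolic Lattices in Convex Bodies]{Points of hyperbolic
lattices in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\Gamma$ is a cocompact lattice in $SO_0(n,1)$ and $\B$ is a convex
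body of matrices with the origin as an interior point, we show that
the number of elements of $\Gamma$ in $t\B$ equals
$ct^{n-1}+O(t^{\max(s_1,\,n-2)+C/\log n})$. Here $s_1$ is the exponent
attached to the first Laplace eigenvalue and $C$ is absolute. No
smoothness, curvature, or invariance is assumed of $\B$, so every
matrix norm is allowed. Neither $s_1$ nor $n-2$ can be lowered in
general.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $V$ be the space of real $(n+1)\times(n+1)$ matrices, let
$G=SO_0(n,1)\subset V$ be the group of orientation preserving
isometries of the hyperbolic space $\mathbb{H}^n$, and let
$\Gamma\subset G$ be a cocompact lattice. We write $|\cdot|$ for the
Haar measure that gives $\Gamma\backslash G$ mass one. For a compact
convex set $\B\subset V$ with $0$ as an interior point (for instance
the unit ball of a norm), we are interested in the remainder
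\begin{equation*}
P_{\B}(t)=\#(t\B\cap\Gamma)-|t\B\cap G| \quad \textrm{for $t\geqslant 1$}.
\end{equation*}
The volume equals $c\,t^{n-1}+O(t^{n-2})$ with $c=c(\Gamma,\B)>0$, and
a packing argument yields $P_\B(t)=O(t^{n-1})$.

Let $\lambda_1$ be the first positive Laplace eigenvalue of
$\Gamma\backslash\mathbb{H}^n$. If $\lambda_1<(n-1)^2/4$ let $s_1$ be
the larger root of $s(n-1-s)=\lambda_1$; otherwise let $s_1=(n-1)/2$.

Suppose first that $\B$ is invariant under left and right
multiplication by $SO(n)$, as is the unit ball of the operator norm.
We are then counting orbit points in a hyperbolic ball, and the
classical bound is
\begin{equation}
P_\B(t)=O(t^{s_1}+t^{n-2+2/(n+1)+\varepsilon}),\label{LP}
\end{equation}
due to Selberg for $n=2$ and to Lax and Phillips~\cite{LP} in general.
When $s_1>n-2+2/(n+1)$ the remainder has exact order $t^{s_1}$. For
recent progress when $n=2$ and the base points are generic, see
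Chatzakos and Dimakis~\cite{CD}.

Much less is known without the invariance, for example when $\B$ is
the cube of matrices with all entries in $[-1,1]$. Following the work
of Duke, Rudnick, and Sarnak~\cite{DRS} and Eskin and
McMullen~\cite{EM}, the asymptotic formula for an arbitrary norm was
proved by Gorodnik and Weiss~\cite{GW} and Maucourant~\cite{Mau}.
Gorodnik and Nevo~\cite{GN} obtained a power saving, and to our
knowledge theirs is the best estimate available for general norms.
Their relative error is the norm of an averaging operator raised to
the power $1/(1+\dim G)$. Even if that operator were as small as in a
tempered representation, the outcome would be
\begin{equation}
P_\B(t)=O(t^{n-1-(n-1)/(n^2+n+2)+\varepsilon}).\label{GN}
\end{equation}
For related effective counts in sectors see Mohammadi and
Oh~\cite{MO}.

The saving over the exponent $n-1$ tends to $1$ in \eqref{LP} as the
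dimension grows (small eigenvalues aside), while in \eqref{GN} it is
less than $1/n$. This leaves open which of the two describes a general
convex body. We show that it is the first. Put
\begin{equation*}
s_\Gamma=\max(s_1,n-2),
\end{equation*}
so that, for $n\geqslant3$, $s_\Gamma=n-2$ exactly when
$\lambda_1\geqslant n-2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every
$n\geqslant 3$, every cocompact lattice $\Gamma\subset SO_0(n,1)$, and
every compact convex set $\B\subset V$ with $0$ as an interior point,
\begin{equation*}
P_\B(t)=O_{\Gamma,\B}(t^{s_\Gamma+C/\log n}).
\end{equation*}
\end{theorem}

For bounded $n$ this is trivial once $C$ is large. For large $n$ it
follows by taking $q\asymp\log n$ in the next theorem, which is
uniform in the body.

\begin{theorem}\label{main-q}
Let $q\geqslant 15$ be an odd integer, $n\geqslant 10^9q^82^q$, and
$\Gamma\subset SO_0(n,1)$ a cocompact lattice. If $\B\subset V$ is
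compact and convex with $B(0,r_0)\subset\B\subset B(0,1/r_0)$, then
\begin{equation*}
P_\B(t)=O(t^{s_\Gamma+8/q}),
\end{equation*}
with an implied constant depending only on $\Gamma$, $q$, and $r_0$.
\end{theorem}

We have already seen that $s_1$ has to appear in the exponent. So does
$n-2$, because of the familiar large multiplicities in arithmetic
groups.

\begin{proposition}\label{omega}
For every $n\geqslant3$ there is a cocompact lattice
$\Gamma\subset SO_0(n,1)$ such that $P_\B(t)=\Omega(t^{n-2})$ when
$\B$ is the unit ball of the operator norm.
\end{proposition}

Thus the exponent is determined up to a quantity that tends to $0$
with $1/n$. We do not remove that quantity for any fixed $n$, and our
results say nothing in small dimensions.

\begin{remark}
We factor an element of $\Gamma$ into $q$ pieces of equal length and
replace $\partial\B$ by a supporting hyperplane chosen from the outer
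pieces. This leads to multilinear exponential sums, which we estimate
by repeated differencing. Several ingredients are borrowed. Factoring
group elements to create multilinear sums is a device of Bourgain and
Kontorovich~\cite{BK} and Bourgain and Dyatlov~\cite{BD}. The
differencing inequality is that of Babai, Nisan, and
Szegedy~\cite{BNS} and Gowers~\cite{Gow}, and the last step is the
double large sieve of Bombieri and Iwaniec~\cite{BI}. Guo~\cite{Guo}
treats rotated Euclidean domains by combining van der Corput estimates
that are explicit in the curvature with a bound for the measure of the
set where the curvature is unfavourable. We use the same technique,
the unfavourable case here being that of large curvature.
\end{remark}

{\it Notations:} We put $d=n-1$ and $e(x)=\exp(2\pi ix)$. Matrices
carry the operator norm $\|\cdot\|$, and $B(x,r)$ is a ball. The group
$G$ preserves the form $-x_0^2+x_1^2+\cdots+x_n^2$, and
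$K\cong SO(n)$ is the stabilizer of $o=(1,0,\ldots,0)\in\mathbb{H}^n$.
The gauge function of $\B$ is $H(m)=\inf\{s>0: m\in s\B\}$. It is
convex, positively homogeneous, Lipschitz, and comparable to $\|m\|$.

Except in the proof of Proposition \ref{omega}, $n$ and $q$ are as in
Theorem \ref{main-q} and $t$ is large. Constants implied by $O$,
$\lesssim$, and $\asymp$ may depend on $\Gamma$, $q$, $r_0$, and a
small number $\varepsilon>0$ fixed in \S\ref{proofs}. A \emph{tame}
function is a smooth function of $O(1)$ bounded real variables whose
derivatives of each order are $O(1)$.

{\it Structure of the paper:} In \S\ref{geometry} we set up the
factorization and the approximation of $H$ by linear functions. In
\S\ref{rotation} we prove the nondegeneracy statement needed after
differencing, and in \S\ref{smooth} we evaluate smoothed counting
functions. Theorem \ref{main-q} is proved in \S\ref{proofs}, where the
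count is divided into a low frequency part (Sum I) and a high
frequency part (Sum II). Appendix \ref{app1} contains three standard
tools, and Appendix \ref{app2} the exponential sum estimates used for
Sum II.

\section{Some Geometric Preliminaries}\label{geometry}

Let $g\in G\setminus K$. Its singular values are
$\|g\|,1,\ldots,1,\|g\|^{-1}$, where $\log\|g\|=\dist(o,go)$. Its top
left and right singular vectors $u(g)$ and $v(g)$ can be taken in the
sphere of null vectors $S=\{(1,\xi)/\sqrt2:\xi\in\R^n,\ |\xi|=1\}$.
The vector $u(g)$ records the direction of $go$ as seen from $o$, and
$v(g)$ records the direction opposite to that of $g^{-1}o$. Thus
\begin{equation}
g=\|g\|\,u(g)v(g)^{T}+O(1).\label{rankone}
\end{equation}
The set $\Sigma=\{uv^T:u,v\in S\}$ is a compact submanifold of $V$ of
dimension $2d$. In polar coordinates the Haar measure has radial
density a constant times $\sinh^d\rho$, so \eqref{rankone} gives
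\begin{equation}
|\{g\in G:H(g)\leqslant y\}|=cy^d+O(y^{d-1})
\quad\textrm{for $y\geqslant1$}.\label{volume}
\end{equation}

\begin{lemma}\label{packing}
\begin{enumerate}[\upshape (i)]
\item If $r\gtrsim1/Z$, then there are $O((rZ)^d)$ elements
$\gamma\in\Gamma$ with $\|\gamma\|\asymp Z$ and $u(\gamma)$ in a given
ball of radius $r$. The same holds for $v(\gamma)$.
\item If $a,b\in G$ and $\|ab\|\gtrsim\|a\|\|b\|$, then
$|u(ab)-u(a)|\lesssim\|a\|^{-1}$ and
$|v(ab)-v(b)|\lesssim\|b\|^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unit balls about the points $\gamma o$ have bounded overlap.
They lie in a sector of angle $O(r)$ and radius $\log Z+O(1)$, whose
volume is $O((rZ)^d)$. For $v$ use $\gamma^{-1}$.

(ii) We have $\|ab\|u(ab)=ay$ with $|y|\leqslant\|b\|$. By
\eqref{rankone}, $u(ab)$ is a multiple of $u(a)$ up to
$O(\|a\|^{-1})$, and the zeroth coordinates show that the multiple is
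$1+O(\|a\|^{-1})$. For $v$ take transposes.
\end{proof}

Fix $\chi\in C_0^\infty(\mathbb{H}^n)$ with $\chi\geqslant0$ and
$\sum_{a\in\Gamma}\chi(a^{-1}z)=1$, and extend it to be homogeneous of
degree zero inside the light cone. Given an integer $m=O(1)$ and a
large $Z$, define
\begin{equation*}
\chi_i(a,b)=\chi(Z^{-i}a^{-1}o+Z^{i-m}bo)
\quad\textrm{for $a,b\in G$ and $0<i<m$}.
\end{equation*}

\begin{lemma}\label{factor}
Let $\gamma\in G$ and $\|\gamma\|\asymp Z^m$.
\begin{enumerate}[\upshape (i)]
\item $\sum_{a\in\Gamma}\chi_i(a,a^{-1}\gamma)
=\sum_{b\in\Gamma}\chi_i(\gamma b^{-1},b)=1$.
\item Suppose that $\chi_i(a_i,a_i^{-1}\gamma)\neq0$ for all $i$ in a
set $\mathcal{I}$, and put $a_0=1$, $a_m=\gamma$. Then
$\|a_i^{-1}a_l\|\asymp Z^{l-i}$ for $i<l$ in
$\mathcal{I}\cup\{0,m\}$.
\item For $ab=\gamma$, $\chi_i(a,b)$ is a tame function of $a/Z^i$ and
$b/Z^{m-i}$.
\end{enumerate}
\end{lemma}

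\begin{proof}
Put $z_i=Z^{-i}o+Z^{i-m}\gamma o$ for $0<i<m$, and $z_0=o$,
$z_m=\gamma o$. Then $\chi_i(a,a^{-1}\gamma)=\chi(a^{-1}z_i)$ and
$\chi_i(\gamma b^{-1},b)=\chi(b\gamma^{-1}z_i)$, which gives (i).

Since $\gamma_{00}\asymp Z^m$, the Lorentz product of $z_i$ and $z_l$
has absolute value $\asymp Z^{|l-i|}$. The points of $\mathbb{H}^n$
represented by $z_i$ and $z_l$ are therefore at distance
$|l-i|\log Z+O(1)$. In (ii), $a_io$ is within $O(1)$ of the point
represented by $z_i$, and the assertion follows.

Inversion in $G$ is the restriction of a linear map of $V$. Hence the
argument of $\chi$ is linear in $(a/Z^i,b/Z^{m-i})$. Its Lorentz
length is $\asymp1$, so it stays away from $0$. This gives (iii).
\end{proof}

For each $p\in\Sigma$ fix a linear function $L_p$ on $V$ with
$L_p\leqslant H$ and $L_p(p)=H(p)$. Then $\|L_p\|\lesssim1$. Define
\begin{equation*}
\beta(p,r)=r^2+\sup\{H(p')-L_p(p'):p'\in\Sigma\cap B(p,r)\}.
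\end{equation*}
For $r\leqslant1$ we have $r^2\leqslant\beta(p,r)\lesssim r$. The
quotient $\beta(p,r)/r^2$ plays the role of a curvature at scale $r$,
and it is bounded on average.

\begin{lemma}\label{curvature}
Let $r$ be small, and let $\mathcal{P}$ be a family of points of
$\Sigma$ with $O(1)$ members in each ball of radius $r$. Then
$\sum_{p\in\mathcal{P}}\beta(p,r)\lesssim r^{2-2d}$.
\end{lemma}

\begin{proof}
It is enough to treat the points in a compact part of one chart
$\phi$, defined on a ball of $\R^{2d}$. For a large constant $C_0$ all
the functions $L_p\circ\phi+C_0|x|^2$ are convex. So is their supremum
$h=H\circ\phi+C_0|x|^2$. As $h$ is bounded, $\Delta h$ is a positive
measure with mass $O(1)$ on compact subsets.

Let $p=\phi(x_0)$, and let $\ell$ be the affine function tangent to
$L_p\circ\phi+C_0|x|^2$ at $x_0$. Then $h-\ell$ is convex and
nonnegative, vanishes at $x_0$, and dominates $(H-L_p)\circ\phi$. Take
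a smooth radial probability density $\varrho$ supported in $B(0,1)$
and positive on $\overline{B(0,1/2)}$, and put
\begin{equation*}
M(s)=\int(h-\ell)(x_0+sy)\varrho(y)\,dy.
\end{equation*}
By the sub-mean value property, $\beta(p,r)\lesssim r^2+M(s)$ for a
suitable $s\asymp r$. Since $M$ is convex and $M(0)=0$, we have
$M(s)\leqslant M(2s)-M(s)$. The radial function
$2^{-2d}\varrho(y/2)-\varrho(y)$ has mean zero, so it is the Laplacian
of a smooth function supported in $B(0,2)$. Hence
\begin{equation*}
M(2s)-M(s)\lesssim s^{2-2d}\,\Delta h(B(x_0,2s)).
\end{equation*}
These balls have bounded overlap and $\#\mathcal{P}\lesssim r^{-2d}$,
so summing over $p$ proves the lemma.
\end{proof}

We now write $q=2J+1$ and $t=Y^q$, and use the functions $\chi_i$ with
$m=q$ and $Z=Y$. Fix $w_0\in C_0^\infty(V\setminus\{0\})$, depending
only on $r_0$, with $0\leqslant w_0\leqslant1$ and $w_0=1$ where
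$1/4\leqslant H\leqslant2$. A \emph{string of level $j$}
($2\leqslant j\leqslant J$) is a tuple
\begin{equation*}
\omega=(g_1,\ldots,g_j;\,g_{q-j+1},\ldots,g_q)\in\Gamma^{2j}.
\end{equation*}
With $a_i=g_1\cdots g_i$ and $b_i=g_{q-i+1}\cdots g_q$, set
\begin{equation*}
W_\omega(\gamma)=w_0(\gamma/t)\prod_{i=1}^j
\chi_i(a_i,a_i^{-1}\gamma)\,\chi_{q-i}(\gamma b_i^{-1},b_i)
\quad\textrm{for $\gamma\in G$}.
\end{equation*}
Let $\Omega_j$ be the set of strings of level $j$ with
$W_\omega\not\equiv0$. Lemma \ref{factor} has the following
consequences.

First, $\sum_{\omega\in\Omega_j}W_\omega(\gamma)=w_0(\gamma/t)$, and
for $j<J$ each $W_\omega$ is the sum of the weights of the extensions
of $\omega$ to level $j+1$. Second, if $\omega\in\Omega_j$ then
$\|g_i\|\asymp Y$ and $\|a_i\|\asymp\|b_i\|\asymp Y^i$. Third,
$W_\omega(a_jgb_j)$ vanishes unless $\|g\|\asymp Y^{q-2j}$, and it is
a tame function of $g/Y^{q-2j}$ and the matrices $g_i/Y$.

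For $\omega\in\Omega_l$ and $2\leqslant j\leqslant l$ define
\begin{equation*}
p_j=u(a_j)v(b_j)^T,\qquad L_j=L_{p_j},\qquad
\kappa_j=Y^{2j}\beta(p_j,C_1Y^{-j}),
\end{equation*}
where $C_1\geqslant1$ is a large constant. Put $L_1=0$ and define
$M_j\in V$ by
\begin{equation*}
\tr(M_jm)=(L_j-L_{j-1})(a_jmb_j)\quad\textrm{for all $m\in V$}.
\end{equation*}
All of these depend only on the first $j$ and the last $j$ entries of
$\omega$.

\begin{lemma}\label{strings}
Let $2\leqslant j\leqslant l\leqslant J$ and $\omega\in\Omega_l$.
\begin{enumerate}[\upshape (i)]
\item $1\leqslant\kappa_j\lesssim Y^j$ and
$\sum_{\omega\in\Omega_l}\kappa_j\lesssim Y^{2ld}$.
\item If $W_\omega(\gamma)\ne0$ then
$0\leqslant H(\gamma)-L_j(\gamma)\lesssim Y^{q-2j}\kappa_j$. In
particular $L_j(\gamma)\asymp t$.
\item $\|M_2\|\lesssim Y^4$, and
$\|M_j\|\lesssim\kappa_j+Y^2\kappa_{j-1}\lesssim Y^{j+1}$ for
$j\geqslant3$.
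\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. By Lemma \ref{packing}, the position
of $p_j$ up to $O(Y^{-j})$ determines $u(a_i)$ and $v(b_i)$ up to
$O(Y^{-i})$ for each $i\leqslant j$. Hence it determines the string of
level $j$ up to $O(1)$ possibilities. Lemma \ref{curvature} now gives
the case $l=j$. Each string in $\Omega_j$ has $O(Y^{2(l-j)d})$
extensions in $\Omega_l$.

(ii) By Lemma \ref{packing}(ii), $u(\gamma)v(\gamma)^T$ lies in
$B(p_j,C_1Y^{-j})$. Now apply \eqref{rankone}.

(iii) The bound for $M_2$ is trivial. Let $j\geqslant3$, and let
$x,y\in S$ satisfy $x\cdot v(a_j)\geqslant1/2$ and
$y\cdot u(b_j)\geqslant1/2$. The null vectors $a_jx$ and $b_j^Ty$ have
length $\asymp Y^j$, and their directions are $u(a_j)+O(Y^{-j})$ and
$v(b_j)+O(Y^{-j})$. Therefore $a_jxy^Tb_j=c'p'$, where
$c'\asymp Y^{2j}$, $p'\in\Sigma$, and $\|p'-p_j\|\lesssim Y^{-j}$. By
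Lemma \ref{packing}(ii) we also have
$\|p'-p_{j-1}\|\lesssim Y^{1-j}$. Comparing both $L_j(p')$ and
$L_{j-1}(p')$ with $H(p')$, we obtain
\begin{equation*}
|\tr(M_jxy^T)|\lesssim\kappa_j+Y^2\kappa_{j-1}.
\end{equation*}
Each of $x$ and $y$ ranges over a hemisphere of $S$, and a hemisphere
contains a basis of $\R^{n+1}$ with bounded condition number. The
bound for $\|M_j\|$ follows.
\end{proof}

\section{Differences of Rotation Parts}\label{rotation}

Every $g\in G$ has a polar decomposition $g=sR(g)$, where $R(g)\in K$
and $s$ is the positive symmetric element of $G$ with $so=go$. The
matrices $s-I$ and $g-R(g)$ have rank at most $2$. In this section we
show that, for most pairs of lattice elements, the difference of the
rotation parts has few small singular values.

Let $\pi$ be the right regular representation on
$L^2(\Gamma\backslash G)$. For a $K$-finite vector $\varphi$ let
$\dim\varphi$ be the dimension of the span of its $K$-translates. The
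\emph{length} of an irreducible representation of a special orthogonal
group is the number of nonzero entries of its highest weight. Put
\begin{equation*}
\sigma=d-s_\Gamma-3/d,
\end{equation*}
and note that $\sigma<1$.

\begin{lemma}\label{decay}
For $K$-finite $\varphi,\psi\in L^2(\Gamma\backslash G)$, the bound
\begin{equation*}
|\langle\pi(g)\varphi,\psi\rangle|\lesssim
(\dim\varphi\dim\psi)^{1/2}\|\varphi\|_2\|\psi\|_2\|g\|^{-b}
\end{equation*}
holds in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $\varphi$ has mean zero and $b=\sigma$;
\item every $K$-type of $\varphi$ has length greater than $j$, where
$1\leqslant j\leqslant d/2$, and $b=j/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two known results. The first is the description of the unitary
dual of $G$ (Hirai~\cite{Hir}, Knapp and Stein~\cite{KS}; see also
\cite{ABF,MO}). A nontempered irreducible unitary representation is
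the Langlands quotient attached to a representation of $SO(n-1)$, of
length $\ell$ say, and a real parameter $0<\nu\leqslant d/2-\ell$. Its
$K$-finite matrix coefficients are $O(\|g\|^{\nu-d/2+\delta})$ for
every $\delta>0$. By the branching law its $K$-types have length at
most $\ell+1$. If $\ell=0$ it is spherical, with Laplace eigenvalue
$d^2/4-\nu^2$.

The second is the theorem of Cowling, Haagerup, and Howe~\cite{CHH}.
Suppose that the $K$-finite matrix coefficients of an irreducible
unitary representation lie in $L^{2m+\delta}(G)$ for all $\delta>0$,
where $m\in\mathbb{N}$. Then they are bounded by
$(\dim\varphi\dim\psi)^{1/2}\|\varphi\|\|\psi\|\,\Xi(g)^{1/m}$. Here
$\Xi(g)\lesssim_\delta\|g\|^{-d/2+\delta}$ is Harish-Chandra's
function.

Decompose $\pi$ into irreducible summands. By the first result, those
in which $\varphi$ has a nonzero component have coefficients
$O(\|g\|^{-a+\delta})$, with $a=d-s_\Gamma\leqslant1$ in case (i) and
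$a=j$ in case (ii). Apply the second result with
$m=\lceil d/(2a)\rceil$, and add the summands by the Cauchy--Schwarz
inequality. It remains to note that $d/(2m)\geqslant a/(1+2a/d)$,
which is at least $a-2/d$ in case (i) and at least $j/2$ in case (ii).
\end{proof}

\begin{lemma}\label{holonomy}
Let $\vartheta=1/(10q)$, $\eta=Y^{-\vartheta^2/(2000n)}$, and
$R_0\in K$. Let $\mathcal{N}$ be the number of $\gamma\in\Gamma$ with
$\|\gamma\|\lesssim Y$ for which $R(\gamma)-R_0$ has at least
$\vartheta n$ singular values $\leqslant\eta$. Then
\begin{equation*}
\mathcal{N}\lesssim Y^{d-\vartheta^4n/16000}.
\end{equation*}
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\mathcal{E}(r)$ be the set of $R\in K$ such that
$R-I$ has at least $\vartheta n-8$ singular values $\leqslant r$, and
put $c'=\lceil\vartheta n\rceil-9$. For small $r$, each such $R$ is
within $r$ of an element of $SO(n)$ that fixes a $c'$-dimensional
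subspace of $\R^n$ pointwise. Those elements form the smooth image of
a compact manifold of dimension
\begin{equation*}
c'(n-c')+\dim SO(n-c')=\dim K-c'(c'-1)/2.
\end{equation*}
Hence $\mathcal{E}(3\eta)$ has Haar measure
$O(\eta^{\vartheta^2n^2/4})$ in $K$.

Let $N=\lceil\eta^{-2}\rceil$, and let $f$ be the probability density
on $K$ proportional to $(n+1+\tr R)^N$. Then
$f\lesssim\eta^{-\dim K}$, and $f$ has mass $\gtrsim1$ on
$\{\|R-I\|\leqslant\eta\}$. A suitable constant multiple $\Phi$ of
$1_{\mathcal{E}(3\eta)}*f$ therefore satisfies
\begin{equation*}
1_{\mathcal{E}(2\eta)}\leqslant\Phi\lesssim1
\quad\textrm{and}\quad\|\Phi\|_1\lesssim\eta^{\vartheta^2n^2/4}.
\end{equation*}
Both $f$ and $\Phi$ are polynomials of degree at most $N$ on $SO(n)$.
Such polynomials form a translation invariant space of dimension
$O(\eta^{-2n^2})$.

Put $j=\lfloor\vartheta^2n/50\rfloor\geqslant\vartheta^2n/100$. Write
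$\Phi=\Phi'+\Phi''$, where $\Phi'$ is the sum of the isotypic
components of length at most $j$. At most $(N+1)^j$ types $\tau$ occur
in $\Phi'$. Each lies in a tensor product of $j$ symmetric powers of
$\mathbb{C}^n$ of degree at most $N$, so
$\dim\tau\leqslant(N+1)^{jn}$. It follows that
\begin{equation}
\|\Phi'\|_\infty\leqslant\|\Phi\|_1\sum_\tau(\dim\tau)^2
\lesssim\eta^{\vartheta^2n^2/4-6jn}\leqslant\eta^{\vartheta^2n^2/8}.
\label{short}
\end{equation}

{\bf Step 2.} Let $\varphi_1(g)=f(R(g))$ and
$\varphi_2(g)=\Phi(R_0R(g))$ if $\dist(o,go)\leqslant1$, and let both
functions vanish otherwise. Let $\Psi_1$ and $\Psi_2$ be their
periodizations on $\Gamma\backslash G$. We integrate over the positive
symmetric $s\in G$ with $\|s\|\leqslant C_2Y$, where $C_2$ is large,
using the hyperbolic volume of $so$:
\begin{equation*}
\mathcal{J}:=\int\langle\pi(s)\Psi_2,\Psi_1\rangle\,ds
=\sum_{\gamma\in\Gamma}\int\!\!\int_G
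\varphi_1(g)\varphi_2(\gamma^{-1}gs)\,dg\,ds.
\end{equation*}
The matrices $R(\gamma^{-1}gs)$ and $R(\gamma)^{-1}R(g)$ differ by a
matrix of rank at most $8$. If $\gamma$ is counted by $\mathcal{N}$
and $\|R(g)-I\|\leqslant\eta$, it follows that
$R_0R(\gamma^{-1}gs)\in\mathcal{E}(2\eta)$. So
$\varphi_2(\gamma^{-1}gs)\geqslant1$ whenever, in addition,
$\dist(gso,\gamma o)\leqslant1$. Thus
$\mathcal{N}\lesssim\mathcal{J}$.

Split $\Psi_2$ according to $\Phi=\Phi'+\Phi''$. For the first part
use \eqref{short} and $\|\Psi_1\|_1\lesssim1$. For the second use
Lemma \ref{decay}(ii), together with $\|\Phi''\|_2\lesssim1$ and
$\|\Psi_1\|_2\lesssim\eta^{-n^2/4}$. This gives
\begin{equation*}
\mathcal{J}\lesssim Y^d(\eta^{\vartheta^2n^2/8}+\eta^{-3n^2}Y^{-j/3})
\lesssim Y^d(Y^{-\vartheta^4n/16000}+Y^{-\vartheta^2n/600}),
\end{equation*}
which proves the lemma.
\end{proof}

\section{Certain Smoothed Counting Functions}\label{smooth}

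For a compactly supported function $f$ on $G$ write
\begin{equation*}
\mathcal{D}(f)=\sum_{\gamma\in\Gamma}f(\gamma)-\int_Gf(g)\,dg.
\end{equation*}
This is unchanged when $f$ is translated on either side by an element
of $\Gamma$.

\begin{lemma}\label{smoothcount}
There is an integer $N_0$, depending only on $n$, with the following
property. If $w\in C^\infty(V)$ is supported in a ball $B(0,O(1))$ and
$Z\geqslant1$, then
\begin{equation*}
\mathcal{D}(w(\cdot/Z))\lesssim\|w\|_{C^{N_0}}Z^{d-\sigma}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $f=w(\cdot/Z)$. Apply on each side a compactly supported
parametrix for a high power of an elliptic element of the enveloping
algebra. This writes $f$ as a sum of four terms $\phi*f'*\phi'$. Here
$\phi$ and $\phi'$ are fixed compactly supported functions with as
many derivatives as we please, and $f'$ is obtained from $f$ by left
and right invariant differential operators of bounded order. Invariant
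vector fields on $G$ are restrictions of linear vector fields on $V$,
so $|f'|\lesssim\|w\|_{C^{N_0}}$.

Let $\Psi$ and $\Psi'$ be the periodizations of $\phi(g)$ and
$\phi'(g^{-1})$. Then
\begin{equation*}
\sum_{\gamma\in\Gamma}\phi*f'*\phi'(\gamma)
=\int_Gf'(g)\int_{\Gamma\backslash G}\Psi(x)\Psi'(xg)\,dx\,dg.
\end{equation*}
Expand $\Psi$ and $\Psi'$ into $K$-types and use Lemma \ref{decay}(i);
the resulting series converges when $\phi$ and $\phi'$ are smooth
enough. The inner integral is therefore
$\int\phi\int\phi'+O(\|g\|^{-\sigma})$. The four main terms add up to
$\int f$, and the integral of $\|g\|^{-\sigma}$ over
$\|g\|\lesssim Z$ is $O(Z^{d-\sigma})$.
\end{proof}

Fix a real even Schwartz function $\psi$ on $\R$ such that
$\widehat\psi=1$ on $[-1,1]$, and write
$\psi_s(y)=s^{-1}\psi(y/s)$. Define
\begin{equation*}
F=1_{[1/2,1]}*\psi_{t^{-\varepsilon}}\quad\textrm{and}\quad
F_j(\gamma)=\sum_{\omega\in\Omega_j}W_\omega(\gamma)F(L_j(\gamma)/t).
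\end{equation*}
The function $F_J$ varies on scales as small as $Y^{-J}$.
Nevertheless, convexity lets us sum it over $\Gamma$ with almost no
loss.

\begin{proposition}\label{lowfreq}
We have
\begin{equation*}
\sum_{\gamma\in\Gamma}F_J(\gamma)=|\{g\in G:t/2<H(g)\leqslant t\}|
+O(t^{d-\sigma+(N_0+1)\varepsilon}Y^4).
\end{equation*}
\end{proposition}

\begin{proof}
Note that $F^{(i)}\lesssim t^{i\varepsilon}$. For
$\omega\in\Omega_j$ write $\gamma=a_jgb_j$ and $Z=Y^{q-2j}$. Then
$L_j(\gamma)/t$ is a linear function of $g/Z$ with norm $O(1)$. Lemma
\ref{smoothcount} gives
\begin{equation*}
\mathcal{D}(F_2)\lesssim Y^{4d}\,t^{N_0\varepsilon}(t/Y^4)^{d-\sigma}
\leqslant t^{d-\sigma+N_0\varepsilon}Y^4.
\end{equation*}
For $3\leqslant j\leqslant J$,
\begin{equation*}
F_j-F_{j-1}=\sum_{\omega\in\Omega_j}W_\omega\cdot
\big(F(L_j/t)-F(L_{j-1}/t)\big).
\end{equation*}
As a function of $g/Z$, the difference $(L_j-L_{j-1})/t$ has norm
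$O(\|M_j\|Y^{-2j})$. So the term indexed by $\omega$ has $C^{N_0}$
norm $O(t^{(N_0+1)\varepsilon}\|M_j\|Y^{-2j})$. By Lemmas
\ref{smoothcount} and \ref{strings}, and because $\sigma<1$,
\begin{equation*}
\mathcal{D}(F_j-F_{j-1})\lesssim
t^{(N_0+1)\varepsilon}Y^{2jd+2-2j}(t/Y^{2j})^{d-\sigma}
\leqslant t^{d-\sigma+(N_0+1)\varepsilon}Y^2.
\end{equation*}

It remains to evaluate $\int F_J$. For $\omega\in\Omega_J$ the support
of $W_\omega$ has measure $O(Y^d)$. By Lemma \ref{strings}(i) and
(ii),
\begin{equation*}
\int_GF_J=\int_Gw_0(g/t)F(H(g)/t)\,dg+O(t^{d-1+\varepsilon}Y).
\end{equation*}
Outside $[1/4,2]$ we have $F(y)\lesssim_A(t(1+|y|))^{-A}$ for every
$A$, so the factor $w_0$ may be dropped. All moments of $\psi$ of
positive order vanish, hence
$\int_\R F(y)y^{d-1}dy=\int_{1/2}^1y^{d-1}dy$. Since $F$ has total
variation $O(1)$, partial integration and \eqref{volume} show that the
last integral over $G$ equals
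$|\{t/2<H\leqslant t\}|+O(t^{d-1})$.
\end{proof}

\section{The Sharp Counting Function}\label{proofs}

Theorem \ref{main-q} follows from the next lemma by summing over
dyadic ranges.

\begin{lemma}\label{dyadic}
Under the assumptions of Theorem \ref{main-q},
\begin{equation*}
\#\{\gamma\in\Gamma:t/2<H(\gamma)\leqslant t\}
=|\{g\in G:t/2<H(g)\leqslant t\}|+O(t^{s_\Gamma+8/q}).
\end{equation*}
\end{lemma}

\begin{proof}
Take $\varepsilon=1/(q(N_0+1))$. For $\omega\in\Omega_J$ put
\begin{equation*}
\kappa=\kappa(\omega)=\kappa_2+\cdots+\kappa_J\quad\textrm{and}\quad
U=U(\omega)=\kappa Y^7.
\end{equation*}
Then $U\lesssim Y^{J+7}=o(t)$. We smooth the cut-off at the scale $U$,
so that more smoothing is done where the curvature is large. Let
$\varrho$ be a smooth probability density supported in $[-1,1]$, let
$\varrho_U(y)=U^{-1}\varrho(y/U)$, and define
\begin{equation*}
f_\omega^\pm=1_{[t/2\mp2U,\,t\pm2U]}*\varrho_U.
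\end{equation*}
By Lemma \ref{strings}(ii), $0\leqslant H-L_J\leqslant U$ on the
support of $W_\omega$. Hence the number we want lies between the two
sums
\begin{equation*}
\sum_{\omega\in\Omega_J}\sum_{\gamma\in\Gamma}
W_\omega(\gamma)f^\pm_\omega(L_J(\gamma))
=\operatorname{Sum\ I}^\pm+\operatorname{Sum\ II}^\pm.
\end{equation*}
Here Sum I is formed with $f^\pm_\omega*\psi_{t^{1-\varepsilon}}$ in
place of $f^\pm_\omega$, and Sum II is the rest. The lemma follows
from the two claims below.
\end{proof}

\begin{claim}\label{sumI}
$\operatorname{Sum\ I}^\pm=|\{g\in G:t/2<H(g)\leqslant t\}|
+O(t^{s_\Gamma+8/q})$.
\end{claim}

\begin{claim}\label{sumII}
$\operatorname{Sum\ II}^\pm\lesssim t^{d-1}\log t$.
\end{claim}

\begin{proof}[Proof of Claim \ref{sumI}]
Since $\|f^\pm_\omega-1_{[t/2,t]}\|_1\lesssim U$, we have
\begin{equation*}
f^\pm_\omega*\psi_{t^{1-\varepsilon}}(y)=F(y/t)+O(Ut^{\varepsilon-1}).
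\end{equation*}
The support of $W_\omega$ contains $O(Y^d)$ elements of $\Gamma$. By
Lemma \ref{strings}(i), the error terms contribute
$O(t^{d-1+\varepsilon}Y^7)$ in all, which is acceptable. The main
terms give $\sum_\gamma F_J(\gamma)$. Now apply Proposition
\ref{lowfreq}, noting that
$d-\sigma=s_\Gamma+3/d\leqslant s_\Gamma+1/q$.
\end{proof}

\begin{proof}[Proof of Claim \ref{sumII}]
By Fourier inversion,
\begin{equation*}
(f^\pm_\omega-f^\pm_\omega*\psi_{t^{1-\varepsilon}})(y)
=\int_{|\alpha|\geqslant t^{\varepsilon-1}}
\widehat{f^\pm_\omega}(\alpha)
\big(1-\widehat\psi(t^{1-\varepsilon}\alpha)\big)e(\alpha y)\,d\alpha,
\end{equation*}
and $\widehat{f^\pm_\omega}(\alpha)\lesssim_A
|\alpha|^{-1}(1+U|\alpha|)^{-A}$. The range $\kappa|\alpha|>Y^{-6}$
contributes $O_A(Y^{-A})$ to this integral and may be discarded.
Therefore
\begin{equation*}
\operatorname{Sum\ II}^\pm\lesssim1+
\int_{t^{\varepsilon-1}\leqslant|\alpha|\leqslant Y^{-6}}
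|\mathcal{S}(\alpha)|\frac{d\alpha}{|\alpha|},
\end{equation*}
where
\begin{equation}
\mathcal{S}(\alpha)=\sum_{\omega\in\Omega_J}c_\alpha(\omega)
\sum_{\gamma\in\Gamma}W_\omega(\gamma)e(\alpha L_J(\gamma))
\label{Salpha}
\end{equation}
with coefficients satisfying
\begin{equation}
|c_\alpha(\omega)|\leqslant1,\qquad c_\alpha(\omega)=0
\textrm{ unless }\kappa(\omega)|\alpha|\leqslant Y^{-6}.\label{coeff}
\end{equation}

It suffices to show that $\mathcal{S}(\alpha)\lesssim t^{d-1}$. If
$|\alpha|t\geqslant Y^{1/3}$, this is Proposition \ref{exp-long}.
Otherwise fix $\omega$, write $\gamma=a_Jgb_J$, and apply Proposition
\ref{exp-short} to the sum over $g$, with $T=\alpha t$. Its hypothesis
on the linear function holds by Lemma \ref{strings}(ii). This gives
$\mathcal{S}(\alpha)\lesssim t^dY^{1-n/16}\leqslant t^{d-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{omega}]
Consider the form $-\sqrt2x_0^2+x_1^2+\cdots+x_n^2$, whose Galois
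conjugate is positive definite. The matrices over $\mathbb{Z}[\sqrt2]$
in the identity component of its orthogonal group form a cocompact
lattice \cite{BH}. Conjugation by a diagonal matrix carries this
lattice to a lattice $\Gamma\subset G$ and does not change the entry
$\gamma_{00}=\cosh\log\|\gamma\|$. This entry lies in
$\mathbb{Z}[\sqrt2]$, and its Galois conjugate lies in $[-1,1]$. Hence
$\|\gamma\|$ takes only $O(t)$ values in $[1,t]$. There are
$\asymp t^{n-1}$ elements with $\|\gamma\|\leqslant t$, so $P_\B$ has
a jump of size $\gtrsim t^{n-2}$ at some point of $[1,t]$.
\end{proof}

\appendix

\section{Three Standard Lemmas}\label{app1}

The first lemma separates variables.

\begin{lemma}\label{separate}
Let $X\geqslant1$ and $m=O(1)$. Suppose that
$D^\nu f\lesssim X^{|\nu|}$ for $|\nu|\leqslant m$ on a fixed
neighborhood of a bounded set $E\subset\R^m$. Then on $E$ we have
$f(z)=\int e(\xi\cdot z)\,d\mu(\xi)$, where $\mu$ is a complex measure
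of total variation $O(X^m)$.
\end{lemma}

\begin{proof}
Multiply $f$ by a cut-off function and use
$\|\widehat f\|_1\lesssim\|f\|_{H^m}$.
\end{proof}

A function on a product $\mathcal{G}_1\times\cdots\times\mathcal{G}_k$
of finite sets is called a \emph{cylinder function} if it is
independent of at least one of the $k$ variables. The next lemma is
the box norm inequality, which follows from $k$ applications of the
Cauchy--Schwarz inequality (see \cite{BNS,Gow}).

\begin{lemma}\label{box}
Let $\mu$ be a product of measures of mass $O(1)$ on
$\mathcal{G}_1,\ldots,\mathcal{G}_k$, let $\phi$ be real valued, and
let $b$ be a product of cylinder functions bounded by $1$. Then
\begin{equation*}
\Big|\int b\,e(\phi)\,d\mu\Big|^{2^k}\lesssim\iint
e\Big(\sum_{\nu\in\{0,1\}^k}(-1)^{|\nu|}
\phi(g_1^{(\nu_1)},\ldots,g_k^{(\nu_k)})\Big)
\,d\mu(g^{(0)})\,d\mu(g^{(1)}).
\end{equation*}
\end{lemma}

The last lemma is a form of the double large sieve \cite{BI}.

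\begin{lemma}\label{sieve}
Let $\mu$ and $\mu'$ be measures on finite sets, which are mapped by
$x$ and $y$ respectively into a bounded subset of $\R^{n+1}$. Let
$0<r\leqslant1\leqslant\Lambda$, and assume that the preimage of any
ball of radius $r$ has measure $O(r^d)$ in both cases. Let $D\in V$
satisfy $\|D\|\lesssim\Lambda$, and assume that all but at most $c'$
of its singular values are $\gtrsim1/r$. Then the operator from
$L^2(\mu')$ to $L^2(\mu)$ with kernel $e(x\cdot Dy)$ has norm
$O(\Lambda^{(n+1)/2}r^{d-c'})$.
\end{lemma}

\begin{proof}
After orthogonal changes of variables $D$ is diagonal, with entries
$\sigma_i\geqslant0$. Put $\sigma_i^*=\max(1,\sigma_i)$. A box with
sides $1/\sigma_i^*$ is covered by $O(r^{-c'})$ balls of radius $r$,
so its preimages have measure $O(r^{d-c'})$.

Let $\Phi(x)=\int f\,e(x\cdot Dy)\,d\mu'$. Take a Schwartz function
$\zeta$ with compactly supported Fourier transform and
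$|\zeta|\geqslant1$ on the bounded set. The Fourier transform of
$\zeta\Phi$ is supported in a box with sides $O(\sigma_i^*)$. The
Plancherel--P\'olya inequality therefore gives
\begin{equation*}
\int|\Phi(x)|^2d\mu\lesssim r^{d-c'}\prod_i\sigma_i^*
\int_{\R^{n+1}}|\zeta\Phi|^2.
\end{equation*}
When the last integral is expanded, only pairs $y,y'$ with
$|y_i-y_i'|\lesssim1/\sigma_i^*$ for all $i$ contribute. By Schur's
test it is $O(r^{d-c'}\|f\|_2^2)$.
\end{proof}

\section{Two Estimates of Exponential Sums}\label{app2}

The first estimate deals with small frequencies.

\begin{proposition}\label{exp-short}
Let $w$ be a tame function on $V$ with bounded support, and let
$\lambda$ be a linear function on $V$ with $\|\lambda\|\lesssim1$.
Assume that $\lambda(g/Y)\gtrsim1$ whenever $g\in\Gamma$ and
$w(g/Y)\neq0$. If $t^\varepsilon\leqslant|T|\leqslant Y^{1/3}$, then
\begin{equation*}
\sum_{g\in\Gamma}w(g/Y)e(T\lambda(g/Y))\lesssim Y^{d+1-n/16}.
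\end{equation*}
\end{proposition}

\begin{proof}
Let $m$ be the largest integer with $Z:=Y^{1/m}\geqslant|T|$. Then
$3\leqslant m\leqslant1/\varepsilon$. By Lemma \ref{factor} we may
write the sum as one over $g=h_1\cdots h_m$, with $h_i\in\Gamma$,
$\|h_i\|\asymp Z$, and a weight that is tame in the matrices $h_i/Z$.
By \eqref{rankone},
\begin{equation*}
h_i/Z=x_iy_i^T+Z^{-1}E_i,\qquad x_i=u(h_i),\quad
y_i=\|h_i\|v(h_i)/Z,\quad\|E_i\|\lesssim1.
\end{equation*}
Put $z_0=\lambda(x_1y_m^T)$ and $z_i=y_i\cdot x_{i+1}$ for $0<i<m$.
Since $|T|\leqslant Z$, the phase equals $Tz_0z_1\cdots z_{m-1}$ plus
a tame function of the $x_i,y_i,E_i$. By Lemma \ref{separate}, that
function and the weight can be replaced, at a cost $O(1)$, by a
product of unimodular functions of the individual $h_i$.

On the support of the weight every $|z_i|$ is $\asymp1$. So we may
first multiply $e(Tz_0\cdots z_{m-1})$ by a smooth cut-off to such a
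region, and then write it as a Fourier integral of the functions
$e(\xi\cdot z)$. The total variation is $O(|T|^m)=O(Y)$. Each partial
derivative of $Tz_0\cdots z_{m-1}$ has size $\asymp|T|$ in that
region. By integration by parts, the frequencies outside a set on
which all $|\xi_i|\asymp|T|$ carry mass $O_A(|T|^{-A})$, which is
negligible.

For the remaining $\xi$, fix $h_1$ and give each of $h_2,\ldots,h_m$
the counting measure multiplied by $Z^{-d}$. The sum is then a pairing
of two bounded functions through a product of unimodular multipliers
and $m-2$ operators with kernels $e(\xi_i\,y_i\cdot x_{i+1})$. By
Lemmas \ref{packing}(i) and \ref{sieve}, with $r=1/|T|$ and $c'=0$,
each of these operators has norm $O(|T|^{(3-n)/2})=O(|T|^{-n/4})$.
Finally, $|T|^{m-2}\geqslant Y^{(m-2)/(m+1)}\geqslant Y^{1/4}$.
\end{proof}

The second estimate is the main one.

\begin{proposition}\label{exp-long}
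Let $\mathcal{S}(\alpha)$ be given by \eqref{Salpha} and
\eqref{coeff}. If $Y^{1/3}/t\leqslant|\alpha|\leqslant Y^{-6}$, then
$\mathcal{S}(\alpha)\lesssim t^{d-1}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Writing $\gamma=a_Jg_{J+1}b_J$, we regard
$\mathcal{S}(\alpha)$ as a sum over $(g_1,\ldots,g_q)\in\Gamma^q$ with
all $\|g_i\|\asymp Y$. Define the integer $k$ by
\begin{equation*}
Y^{1/3}\leqslant\Lambda:=|\alpha|Y^{q-k+2}<Y^{4/3}.
\end{equation*}
Then $2\leqslant k\leqslant q-4$. Hence there is an interval
$I=\{s+1,\ldots,s+k\}$ that contains $J+1$ and satisfies $s\geqslant2$
and $s':=q-s-k\geqslant2$. Let $I^\circ=\{s+2,\ldots,s+k-1\}$.

Fix the $g_i$ with $i\notin I$, in such a way that some term of the
sum is nonzero. There are $O(Y^{(q-k)d})$ choices. To each of the
remaining $k$ variables give the counting measure multiplied by
$Y^{-d}$, and let $\mu$ be the product measure. It suffices to prove
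that
\begin{equation}
\int c_\alpha(\omega)W_\omega(\gamma)e(\alpha L_J(\gamma))\,d\mu
\lesssim t^{-1}.\label{goal}
\end{equation}
Cylinder functions will refer to these $k$ variables. Every function
of a single $g_i$ is a cylinder function. So is every function of
$\omega$, because $J+1\in I$.

By the definition of $M_j$,
\begin{equation}
L_J(\gamma)=\sum_{j=2}^J\tr(M_jg_{j+1}\cdots g_{q-j}).\label{telescope}
\end{equation}
The matrix $M_2$ is now fixed. By Lemma \ref{strings}(iii) and
\eqref{coeff}, wherever the integrand of \eqref{goal} is nonzero we
have
\begin{equation}
\|M_j\|\lesssim|\alpha|^{-1}Y^{-2}\quad(j\geqslant2),\qquad
\|M_j\|\lesssim Y^{j+1}\quad(j\geqslant3).\label{Mbounds}
\end{equation}
We set $M_j=0$ wherever it is undefined or violates these bounds. This
does not change the integral, and $M_j$ is still independent of
$g_{j+1},\ldots,g_{q-j}$.

{\bf Step 2.} Write $g_i=R_i+YA_iB_i^T$, where $R_i=R(g_i)$ and
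$A_i,B_i$ are bounded $(n+1)\times2$ matrices depending only on $g_i$.
Expand \eqref{telescope} accordingly. We get one term for each $j$ and
each subset $E$ of $\{j+1,\ldots,q-j\}$, the set of positions at which
$YA_iB_i^T$ is chosen. If $E=\{e_1<\cdots<e_l\}$ is not empty, the
term equals $Y^l\tr(Q_1\cdots Q_l)$ with the $2\times2$ matrices
\begin{align*}
Q_i&=B_{e_i}^TR_{e_i+1}\cdots R_{e_{i+1}-1}A_{e_{i+1}}\quad(i<l),\\
Q_l&=B_{e_l}^TR_{e_l+1}\cdots R_{q-j}\,M_j\,R_{j+1}\cdots
R_{e_1-1}A_{e_1}.
\end{align*}
We sort the terms into three types.

TYPE 1: $\#E\geqslant3$ and $E$ meets $I^\circ$.

Here every $Q_i$ is a cylinder function. For $i<l$ this is because the
interval $[e_i,e_{i+1}]$ cannot contain $I$. The matrix $Q_l$ is
independent of $g_i$ for $e_1<i<e_l$. One such $i$ lies in $I$: if
$e\in E\cap I^\circ$, then one of $e-1$, $e$, $e+1$ will do.

Divide $Q_l$ by $Y^{j+2}$, so that it becomes bounded. The sum of all
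terms of Type 1, multiplied by $\alpha$, is then a polynomial of
degree at most $q$, with coefficients $O(t)$, in at most $2q^3$
bounded real cylinder functions. By Lemma \ref{separate}, its
exponential is an integral of products of unimodular cylinder
functions against a measure of total variation $O(t^{2q^3})$. It is
important that this exponent does not depend on $n$.

TYPE 2: $j=2$ and $E$ is disjoint from $I^\circ$.

These terms add up to
\begin{equation*}
L_2(a\,g_{s+1}R_{s+2}\cdots R_{s+k-1}g_{s+k}\,b),
\end{equation*}
where $a=g_1\cdots g_s$ and $b=g_{s+k+1}\cdots g_q$ are fixed. We have
$\|a\|\asymp Y^s$ and $\|b\|\asymp Y^{s'}$ with $s,s'\geqslant2$. So
\eqref{rankone} gives
\begin{equation}
L_2(amb)=Y^{q-k}\big(c_0\,v(a)^Tm\,u(b)+\lambda_0(m)\big)
\quad\textrm{for $m\in V$},\label{top}
\end{equation}
where $|c_0|\lesssim1$ and $\lambda_0$ is linear with
$\|\lambda_0\|\lesssim Y^{-2}$. Put $x=g_{s+1}^Tv(a)/Y$ and
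$y=g_{s+k}u(b)/Y$. Since $\Lambda\leqslant Y^2$, the terms of Type 2
contribute to $\alpha L_J(\gamma)$ the function
\begin{equation*}
\phi=\pm c_0\Lambda\;x\cdot R_{s+2}\cdots R_{s+k-1}\,y
\end{equation*}
plus a tame function of the matrices $g_i/Y$ and $R_i$.

Now take $m=g_{s+1}\cdots g_{s+k}$ in \eqref{top}. Where the integrand
of \eqref{goal} is nonzero we have $L_2(\gamma)\asymp t$, and hence
$|c_0|\,|x|\,|y|\gtrsim1$. Thus $|c_0|\asymp1$, and we may restrict
the ranges of $g_{s+1}$ and $g_{s+k}$ so that $|x|\asymp|y|\asymp1$.
Up to $O(1/Y)$, $x$ is a multiple of $v(g_{s+1})$ and $y$ is a
multiple of $u(g_{s+k})$. By Lemma \ref{packing}(i),
\begin{equation}
\textrm{$x$ lies in a given ball of radius $r\geqslant1/Y$ on a set of
measure $O(r^d)$},\label{frostman}
\end{equation}
and the same is true of $y$.

TYPE 3: all other terms.

For these we claim that $|\alpha|Y^{\#E}\|M_j\|\lesssim1$. If
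$\#E\leqslant2$, this is the first bound in \eqref{Mbounds}. Otherwise
$j\geqslant3$, and $E$ is nonempty and disjoint from $I^\circ$. Then
$\#E\leqslant(s+1-j)_++(s'+1-j)_+$, and therefore
\begin{equation*}
j+1+\#E\leqslant\max(s+2,\ s'+2,\ s+s'+3-j)\leqslant s+s'=q-k.
\end{equation*}
The second bound in \eqref{Mbounds} now gives
$|\alpha|Y^{\#E}\|M_j\|\lesssim\Lambda Y^{-2}\leqslant1$, as claimed.
So each term of Type 3, multiplied by $\alpha$, is a tame function of
bounded cylinder functions, namely the entries of $R_i$, $A_i$, $B_i$,
and $\alpha Y^{\#E}M_j$.

{\bf Step 3.} Apply Lemma \ref{separate} with $X=1$ to the weight
$W_\omega(\gamma)$ and to the exponentials of all the tame terms. In
view of the treatment of Type 1, the left side of \eqref{goal} is
\begin{equation}
\lesssim t^{2q^3}\sup_{b}\Big|\int b\,e(\phi)\,d\mu\Big|,\label{reduced}
\end{equation}
where $b$ now runs over products of cylinder functions bounded by $1$.
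The phase $\phi$ is linear in each of $x$, $R_{s+2},\ldots,R_{s+k-1}$,
and $y$. Using primes for a second copy of the variables, Lemma
\ref{box} gives
\begin{equation}
\Big|\int b\,e(\phi)\,d\mu\Big|^{2^k}\lesssim
\iint e\big((x-x')\cdot D(y-y')\big)\,d\mu\,d\mu',\label{differenced}
\end{equation}
where
\begin{equation*}
D=\pm c_0\Lambda\,(R_{s+2}-R'_{s+2})\cdots(R_{s+k-1}-R'_{s+k-1}).
\end{equation*}
(The product is the identity matrix if $k=2$.)

Let $\vartheta$ and $\eta$ be as in Lemma \ref{holonomy}. By that
lemma, the set on which some factor $R_i-R_i'$ has at least
$\vartheta n$ singular values $\leqslant\eta$ has measure
$O(Y^{-\vartheta^4n/16000})$.

Off this set, each factor shrinks vectors by no more than the ratio
$\eta$ on a subspace of codimension less than $\vartheta n$. Hence all
but at most $q\vartheta n=n/10$ singular values of $D$ are
$\gtrsim\Lambda\eta^q\geqslant\Lambda Y^{-1/100}$. Put
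$\Lambda_0=\min(\Lambda,Y)$ and $r=Y^{1/100}/\Lambda_0$. Then
\begin{equation*}
\Lambda\leqslant\Lambda_0^{4/3},\qquad\Lambda_0\geqslant Y^{1/3},\qquad
1/Y\leqslant r\leqslant\Lambda_0^{-0.97}.
\end{equation*}
By \eqref{frostman} and Lemma \ref{sieve}, the integral in
\eqref{differenced} over $g_{s+1}$ and $g_{s+k}$, with all other
variables fixed, is
\begin{equation*}
\lesssim\Lambda^{(n+1)/2}r^{d-n/10}
\leqslant\Lambda_0^{2(n+1)/3-0.97(0.9n-1)}
\leqslant\Lambda_0^{-n/5}\leqslant Y^{-n/15}.
\end{equation*}

The right side of \eqref{differenced} is thus
$O(Y^{-\vartheta^4n/16000})$. Recall that $\vartheta=1/(10q)$,
$Y=t^{1/q}$, and $k\leqslant q$. The quantity \eqref{reduced} is
therefore $O(t^{\theta})$ with
\begin{equation*}
\theta=2q^3-\frac{n}{1.6\cdot10^8\,q^5\,2^q}.
\end{equation*}
Since $n\geqslant10^9q^82^q$, we have $\theta\leqslant-1$. This proves
\eqref{goal}.
\end{proof}

\end{document}
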